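\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An Extra Invariant and Non-Maxwellian Pulsating Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
$N$ bodies that attract linearly and repel as the inverse cube pulsate without damping, and have been expected to relax to a pulsating Maxwellian. We prove from the exact equations of motion that a hot enough system has an extra invariant, the sum of the reciprocal angular momenta of all its pairs. This is nearly constant for a time exponential in the square of the temperature. Including it in the statistical mechanics gives a family of pulsating equilibria, of any amplitude, with the Maxwellian at one end. For large $N$ the scaled invariant is $3/2$ for the Maxwellian and can be as low as $4/3$. A system started below $3/2$ cannot approach the Maxwellian during that time, and one started at $4/3$ keeps the velocity distribution $(2-V^2)^{1/2}$. A temperature growing faster than $N^{7/2}$ is sufficient. We also show that for every $N\ge3$ a set of arbitrarily hot motions of positive measure never relaxes.
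\end{abstract}

\section{Introduction}

When $N$ equal particles attract in proportion to their separation and repel as its inverse cube, their motion about the centre of mass obeys
\begin{equation}
\ddot{\bf x}_i=-{\bf x}_i-g\,\partial U/\partial{\bf x}_i,\qquad U=\sum_{i<j}|{\bf x}_{ij}|^{-2}.
\label{motion}
\end{equation}
Here ${\bf x}_{ij}={\bf x}_i-{\bf x}_j$, $g>0$, and the mass and the harmonic frequency are unity. Write ${\bf v}_i=\dot{\bf x}_i$ and $\sum{\bf x}_i^2=Nr^2$. The virial theorem and conservation of the energy $E$ give
\begin{equation}
\ddot r={\cal L}^2r^{-3}-r,\qquad E/N=\tfrac12(\dot r^2+{\cal L}^2r^{-2}+r^2)\ge{\cal L},
\label{scale}
\end{equation}
with ${\cal L}$ constant, so $r$ pulsates with period $\pi$. Following Lynden-Bell \& Lynden-Bell \cite{LB} we take out the pulsation by setting
\begin{equation}
ds={\cal L}\,dt/r^2,\qquad {\bf X}_i={\bf x}_i/r,\qquad {\bf V}_i=d{\bf X}_i/ds=(r{\bf v}_i-\dot r{\bf x}_i)/{\cal L}.
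\label{reduce}
\end{equation}
Each pulsation adds $\pi$ to $s$. Substitution shows that the ${\bf X}_i(s)$ obey (\ref{motion}) with $g/{\cal L}^2$ in place of $g$, and that
\begin{equation}
\sum{\bf X}_i^2=N,\qquad\sum{\bf X}_i\cdot{\bf V}_i=0,\qquad\sum{\bf V}_i^2+2g{\cal L}^{-2}U({\bf X})=N.
\label{constraints}
\end{equation}
When the last term is small, ${\cal L}/3$ is the temperature of the peculiar velocities averaged over a pulsation.

In \cite{LB} the reduced system was assumed to reach the statistical equilibrium fixed by ${\cal L}$ and the angular momentum ${\bf J}$. That equilibrium is a pulsating Maxwellian, and a simulation was seen to approach it. At high temperature the repulsion was taken to matter only as the agent of relaxation.

Now consider a pair whose repulsion is negligible. Its separation describes a centred ellipse, turning at the rate $|{\bf x}_{ij}\times{\bf v}_{ij}|/|{\bf x}_{ij}|^2$ and through $2\pi$ in time $2\pi$. The average of $U$ over the harmonic motion is therefore exactly
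\begin{equation}
K=\sum_{i<j}|{\bf x}_{ij}\times{\bf v}_{ij}|^{-1}.
\label{K}
\end{equation}
Averaging suggests that $K$ can be changed only by close encounters. But a bound on $K$ bounds the angular momentum of every pair from below, and so forbids close encounters. We shall make this argument exact. Define
\begin{equation}
\kappa={2{\cal L}K\over N^2}={1\over N^2}\sum_{i\ne j}|{\bf X}_{ij}\times{\bf V}_{ij}|^{-1},\qquad
\eta=gN{\cal L}K^3={gN^7\kappa^3\over8{\cal L}^2},
\label{kappa}
\end{equation}
where $\eta$ is evaluated at $t=0$. Our basic result is this.

\medskip\noindent
{\it For any $N$, any angular momentum and any amplitude of pulsation, every solution of (\ref{motion}) with $\eta\le10^{-8}$ satisfies}
\begin{equation}
|\kappa(t)/\kappa(0)-1|\le2\times10^7\,\eta\qquad\hbox{\it for at least }\exp(10^{-7}/\eta)\hbox{ \it pulsations.}
\label{main}
\end{equation}

We prove (\ref{main}) in section 2. In section 3 we find the pulsating equilibria that take account of $K$ and prove that they persist under the exact dynamics. In section 4 we show that a large hot system with $\kappa<3/2$ stays away from the Maxwellian, and we determine its density and velocity distribution when $\kappa$ is least. In section 5 we show that the ergodic assumption fails for every $N\ge3$ even if one waits for ever.

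The model of \cite{LB} was developed by Pichon et al.\ \cite{Pichon}, who studied its rotation and the melting of its cold lattices. The symmetry behind the pulsation also occurs in trapped atomic gases \cite{PR}. The proofs of nonlinear relaxation to a pulsating Maxwellian known to us concern kinetic equations, namely Landau's \cite{CHJ} and recently Boltzmann's \cite{HJ}, rather than the $N$-body motion. Closest to our theme is the observation of Papenbrock \& Bertsch \cite{PB} that a few particles with a finite-range force in a harmonic trap may never meet. Our particles interact all the time, so their ellipses keep changing and could drift into collision. The conservation of an orbit-averaged interaction is familiar from resonant relaxation \cite{RT}, and Touma \& Tremaine \cite{TT} based a statistical mechanics of Keplerian discs on it. Slow relaxation caused by equal orbital frequencies has been seen in one-dimensional simulations \cite{TFP}.

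\section{Conservation of the Extra Invariant}

We use Neishtadt's method of repeated averaging \cite{Neishtadt}, in the Hamiltonian form of \cite{Poschel}. The norm is chosen to suit the singularities of $U$ and to make all constants independent of $N$.

The $6N$-vector $z=(q,p)=({\bf X},{\bf V})/\sqrt N$ moves in $s$-time under the Hamiltonian
\begin{equation}
H=H_0+\epsilon U(q),\qquad H_0=|z|^2/2,\qquad\epsilon=g/(N{\cal L})^2.
\end{equation}
By (\ref{constraints}), $|z|^2\le2$ always. Let ${\cal R}_\theta$ be the flow of $H_0$, which is a rotation of period $2\pi$, and let $\langle\;\rangle$ be the average along it. In this section $K$ means the function (\ref{K}) evaluated at $z$, so $K=\langle U\rangle$. If $k$ is its initial value then $\eta=\epsilon k^3$.

The set ${\cal G}$ on which $|z|^2\le2$ and $K\le2k$ is invariant under ${\cal R}_\theta$. Let ${\cal G}_\sigma$ consist of the points $z+w$ with $z\in{\cal G}$ and $w$ complex, $|w|<\sigma$. For $F$ holomorphic there put
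\begin{equation}
F^\sigma(z)=\sup_{|w|<\sigma}|F(z+w)|,\qquad\|F\|_\sigma=\sup_{z\in{\cal G}}\langle F^\sigma\rangle(z).
\end{equation}
Then $|\langle F\rangle|\le\|F\|_\sigma$ on ${\cal G}_\sigma$, and Cauchy's inequality gives
\begin{equation}
|\nabla F(z+w)|\le F^\sigma(z)/d\qquad\hbox{for }|w|<\sigma-d.
\label{cauchy}
\end{equation}

On ${\cal G}$ we have $|{\bf q}_{ij}\times{\bf p}_{ij}|\ge1/(2k)$ and $|{\bf p}_{ij}|\le2$, so $|{\bf q}_{ij}|\ge1/(4k)$. Take $\sigma_0=1/(30k)$. A displacement $|w|<\sigma_0$ alters ${\bf q}_{ij}$ by at most $\sqrt2\sigma_0$, which is less than a fifth of its length. It therefore alters ${\bf q}_{ij}\cdot{\bf q}_{ij}$ by less than half its value. Hence $U^{\sigma_0}\le2U$ and
\begin{equation}
\|\epsilon U\|_{\sigma_0}\le a\equiv4\epsilon k,\qquad\lambda\equiv a/\sigma_0^2=3600\,\eta<10^{-4}.
\end{equation}

One averaging step runs as follows. Suppose the Hamiltonian is $H_0+Z+F$ on ${\cal G}_\sigma$, with $Z$ invariant under ${\cal R}_\theta$. The function
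\begin{equation}
\chi={1\over2\pi}\int_0^{2\pi}(\theta-\pi)\,F\circ{\cal R}_\theta\,d\theta
\end{equation}
satisfies $\{H_0,\chi\}=\langle F\rangle-F$ and $|\chi|\le\pi\|F\|_\sigma$. If $\pi\|F\|_\sigma\le d^2$, its flow $\Psi_u$ with $|u|\le1$ moves points of ${\cal G}_{\sigma-2d}$ by at most $\pi\|F\|_\sigma/d\le d$. By Taylor's formula $\Psi_1$ turns the Hamiltonian into $H_0+Z+\langle F\rangle+F_+$, where
\begin{equation}
F_+=\int_0^1\{Z+uF+(1-u)\langle F\rangle,\chi\}\circ\Psi_u\,du.
\end{equation}
Applying (\ref{cauchy}) about each point of ${\cal G}$ and then averaging,
\begin{equation}
\|F_+\|_{\sigma-2d}\le{\pi\|F\|_\sigma\over d}\Big(\sup_{{\cal G}_{\sigma-d}}|\nabla Z|+{\|F\|_\sigma\over d}\Big).
\label{step}
\end{equation}

We make a first step with $Z=0$, $F=\epsilon U$ and $d=\sigma_0/8$. On ${\cal G}_{3\sigma_0/4}$ it gives $Z_1=\epsilon K$, with $|\nabla Z_1|\le4a/\sigma_0$, and a remainder $F_1$ of norm at most $a_1=64\pi\lambda a$. We then make $n$ more steps with $d=\sigma_0/(8n)$, where $n$ is the integer part of $1/(1000\lambda)$. Suppose the remainders so far obey $\|F_j\|\le5^{1-j}a_1$. The next step is allowed because $\pi a_1/d^2=4096\pi^2(n\lambda)^2<1$. The bracket in (\ref{step}) is at most
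\begin{equation}
4a/\sigma_0+5a_1/(4d)=(4+640\pi n\lambda)\,a/\sigma_0<7a/\sigma_0.
\end{equation}
The remainder is thus multiplied by at most $56\pi n\lambda<1/5$, and the induction continues.

The composite canonical map $\Psi$ gives $H\circ\Psi=H_0+Z+F$ on ${\cal G}_{\sigma_0/2}$, with $Z$ invariant and
\begin{equation}
|Z-\epsilon K|\le252\lambda a,\qquad|\nabla Z|\le7a/\sigma_0,\qquad\|F\|_{\sigma_0/2}\le5^{-n}a_1.
\label{normal}
\end{equation}
The displacements of all the steps add up to at most $(8\pi+640\pi^2n\lambda)\lambda\sigma_0<32\lambda\sigma_0$. The reversed flows obey the same bound, so $\Psi^{-1}$ is defined on ${\cal G}$ and moves points by less than that.

While $z(s)$ stays in ${\cal G}$, the point $y=\Psi^{-1}z$ moves under $H_0+Z+F$ and $dZ/ds=\{Z,F\}$. Take an interval of length at most $2\pi$ starting at $s_0$, and put $w=y(s)-{\cal R}_{s-s_0}z(s_0)$. Then $|w|$ starts below $32\lambda\sigma_0$ and grows no faster than $|\nabla Z|+|\nabla F|$. So long as $|w|<\sigma_0/4$, (\ref{cauchy}) gives
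\begin{equation}
\int|\nabla F(y)|\,ds\le8\pi\,5^{-n}a_1/\sigma_0.
\end{equation}
It follows that $|w|<80\lambda\sigma_0$, so this proviso holds throughout the interval. The change of $Z$ over the interval is then at most $56\pi\lambda\,5^{-n}a_1<4\lambda a\,5^{-n}$, and over $5^n$ intervals it is at most $4\lambda a$.

Also $|Z(y)-\epsilon K(z)|\le(252+4\times32)\lambda a=380\lambda a$ at each end. Therefore
\begin{equation}
|K-k|\le764\lambda a/\epsilon<2\times10^7\eta\,k\le k/5\qquad\hbox{for }|s|\le2\pi\,5^n.
\end{equation}
To leave ${\cal G}$ the orbit would have to reach $K=2k$, which this inequality prevents. Since $5^n>\exp(10^{-7}/\eta)$, we have proved (\ref{main}).

The result covers nearly all hot states. In the microcanonical ensemble of the reduced system, $q$ has weight $(1-2\epsilon U)_+^{(3N-6)/2}$ on the unit sphere and the direction of $p$ is uniform. As $\epsilon\to0$ at fixed $N$ this tends to the uniform measure on orthonormal pairs $(q,p)$, for which $K$ is finite almost everywhere. So for any fraction less than one there is a $c>0$ such that, for large ${\cal L}$, that fraction of the states keep their $K$ to relative accuracy $O(g/{\cal L}^2)$ for $\exp(c{\cal L}^2/g)$ pulsations.

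\section{Statistical Mechanics with the Extra Invariant}

We first relate $K$ to smooth distributions. For a bounded probability density $\rho$ in space write $\varphi_\rho=\rho*|{\bf x}|^{-2}$ and $W[\rho]=\int\rho\varphi_\rho$. The identity
\begin{equation}
|{\bf x}|^{-2}=\int_0^\infty e^{-u{\bf x}^2}du
\end{equation}
shows that $W$ is a positive quadratic form. So is the form $W_\Gamma$ obtained by stopping the integral at $u=\Gamma$, and $W_\Gamma$ increases with $\Gamma$. We measure the distance between two probability measures by $D(\nu,\rho)=W_1[\nu-\rho]^{1/2}$. This is a weighted $L^2$ distance between their Fourier transforms, so convergence in $D$ to a probability measure implies weak convergence.

Let $\nu$ put mass $1/N$ at each of the points ${\bf Q}_i$. The truncated kernel equals $\Gamma$ at the origin, and the part omitted has space integral $2\pi^{3/2}\Gamma^{-1/2}$. Thus $N^{-2}\sum_{i\ne j}|{\bf Q}_{ij}|^{-2}\ge W_\Gamma[\nu]-\Gamma/N$. Expanding $W_\Gamma[\nu]$ about $\rho$ and taking $\Gamma=N^{2/3}$,
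\begin{equation}
{1\over N^2}\sum_{i\ne j}|{\bf Q}_{ij}|^{-2}-2\int\varphi_\rho\,d\nu+W[\rho]\ge D(\nu,\rho)^2-(1+4\pi^{3/2}\sup\rho)N^{-1/3}.
\label{split}
\end{equation}
Splittings of this type are standard for Riesz gases \cite{Serfaty}.

For a distribution $f$ of one-particle states $\xi=({\bf Q},{\bf P})$, let $\rho_\theta$ be the density of ${\bf Q}_\theta={\bf Q}\cos\theta+{\bf P}\sin\theta$. By the average that led to (\ref{K}),
\begin{equation}
\Phi_f(\xi)\equiv\int{f(\xi')\,d\xi'\over|({\bf Q}-{\bf Q}')\times({\bf P}-{\bf P}')|}=\langle\varphi_{\rho_\theta}({\bf Q}_\theta)\rangle,\qquad
{\cal K}[f]\equiv\int f\Phi_f=\langle W[\rho_\theta]\rangle.
\label{Phi}
\end{equation}
Hence ${\cal K}$ too is a positive form. If the $\rho_\theta$ are uniformly bounded, averaging (\ref{split}) gives for any $N$ states
\begin{equation}
{2K(\xi_1,\dots,\xi_N)\over N^2}-{2\over N}\sum\Phi_f(\xi_i)+{\cal K}[f]\ge-CN^{-1/3}.
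\label{splitK}
\end{equation}
In this section and the next, $C$ and $c$ denote positive constants independent of $N$.

To build the ensemble it is convenient to leave the centre of mass free in (\ref{motion}). It then oscillates on its own and does not affect the relative motion. Choose a temperature $\Theta$ and any positive solution of $\ddot b+b=b^{-3}$, and set
\begin{equation}
{\bf Q}_i={\bf x}_i/(b\sqrt\Theta),\qquad{\bf P}_i=(b{\bf v}_i-\dot b{\bf x}_i)/\sqrt\Theta.
\end{equation}
In the time $\int dt/b^2$, which gains $\pi$ in each pulsation, these variables obey (\ref{motion}) with coupling $g'=g/\Theta^2$. Let $h=({\bf Q}^2+{\bf P}^2)/2-{\bf\Omega}\cdot({\bf Q}\times{\bf P})$ with $|{\bf\Omega}|<1$. With a new Lagrange multiplier $\mu\ge0$ for $K$, our initial ensemble is
\begin{equation}
{\cal P}\propto\exp\Big[-\sum h(\xi_i)-g'U({\bf Q})-{\mu\over N}K(\xi_1,\dots,\xi_N)\Big].
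\label{ensemble}
\end{equation}
The first two terms together are exactly conserved. Let $M\propto e^{-h}$ be the normalised Maxwellian. The mean-field equation (compare \cite{MS}) is
\begin{equation}
f=Me^{-\mu\Phi_f}\Big/\int Me^{-\mu\Phi_f}.
\label{mf}
\end{equation}

{\it Equation (\ref{mf}) has exactly one solution $f_\mu$.} Every $\rho_\theta$ of $M$ is a Gaussian with principal variances at least one. Its potential is greatest at the centre, where it is at most one, so $\Phi_M\le1$. By Jensen's inequality the denominator in (\ref{mf}) is at least $\exp(-\mu\int f\Phi_M)\ge e^{-\mu}$. The right side therefore maps every probability density into the convex set $f\le e^\mu M$, which is weakly compact in $L^1$. On that set weak convergence of $f$ gives bounded pointwise convergence of $\Phi_f$. So the map is continuous, and it has a fixed point by the Schauder--Tychonoff theorem.

Now put ${\cal F}[f]=\int f(\log f+h)+\mu{\cal K}[f]/2$. Any fixed point $f_\mu$ satisfies
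\begin{equation}
{\cal F}[f]-{\cal F}[f_\mu]=\int f\log(f/f_\mu)+\tfrac12\mu{\cal K}[f-f_\mu],
\label{free}
\end{equation}
which is positive unless $f=f_\mu$. This proves uniqueness. It also shows that $f_\mu$ has the greatest entropy among distributions with the same energy and angular momentum and no larger ${\cal K}$. By uniqueness $f_\mu$ is stationary under the harmonic flow, and by uniqueness and compactness it depends continuously on $\mu$.

In the original variables
\begin{equation}
f_\mu\propto\exp\Big[-{b^2({\bf v}-{\bf u})^2\over2\Theta}-{{\bf x}^2-({\bf\Omega}\times{\bf x})^2\over2\Theta b^2}-\mu\Phi_{f_\mu}({\bf Q},{\bf P})\Big],\qquad
{\bf u}={\dot b\over b}{\bf x}+{{\bf\Omega}\times{\bf x}\over b^2}.
\label{newf}
\end{equation}
For $\mu=0$ this is the hot pulsating Maxwellian of \cite{LB}. By (\ref{Phi}), $\Phi_{f_\mu}$ is positive and tends to zero as $|{\bf P}|\to\infty$, so it is not a polynomial in the velocity. For $\mu>0$ the velocity distribution is therefore not Maxwellian at any place or any phase.

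{\it These distributions persist under the exact dynamics. Fix $\mu>0$, ${\bf\Omega}$, $\delta>0$ and a bounded uniformly continuous function $\psi$, and let $N\to\infty$ with $gN^7/\Theta^2\to0$. At any given time within $\exp[c\Theta^2/(gN^7)]$ pulsations,}
\begin{equation}
{\rm Prob}\Big(\Big|N^{-1}\sum\psi(\xi_i)-\int\psi f_\mu\Big|>\delta\Big)\le e^{-cN}.
\label{persist}
\end{equation}

To prove this let ${\cal P}_0$ be the law of $N$ independent samples from $f_\mu$. Then ${\cal P}\propto e^{-Y}{\cal P}_0$, where $Y$ is $g'U$ plus $\mu N/2$ times the left side of (\ref{splitK}) with $f=f_\mu$. The mean of $Y$ under ${\cal P}_0$ is $O(g'N^2)-\mu{\cal K}[f_\mu]/2\le C$. Jensen's inequality for the normalisation, followed by (\ref{splitK}), gives
\begin{equation}
{\cal P}\le e^{C-Y}{\cal P}_0\le\exp(CN^{2/3})\,{\cal P}_0.
\label{compare}
\end{equation}
Let ${\cal A}$ be the set on which $Y\le N$ and $\sum|\xi_i|^2\le CN$. By (\ref{compare}) and $f_\mu\le e^\mu M$, its complement has probability at most $e^{-cN}$ if $C$ is large enough.

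On ${\cal A}$ we have $K\le CN^2$, since $\Phi_{f_\mu}$ is bounded, and the energy is at most $CN$. By (\ref{scale}) and (\ref{kappa}), $\eta\le Cg'N^7\to0$ there. Hence by (\ref{main}) the exponent in (\ref{ensemble}) changes by only $o(N)$ along every orbit from ${\cal A}$, uniformly over the stated time. By Liouville's theorem the probability of lying in any set ${\cal B}$ at such a time is at most
\[
e^{-cN}+e^{o(N)}{\cal P}({\cal B})\le e^{-cN}+e^{o(N)}{\cal P}_0({\cal B}).
\]
For the set in (\ref{persist}), Hoeffding's inequality makes ${\cal P}_0({\cal B})$ exponentially small, which completes the proof. The mean of the $\xi_i$ is Gaussian with variance $O(1/N)$, so (\ref{persist}) holds in the centre of mass frame too.

It remains to see which values of the invariant occur. Take ${\bf\Omega}=0$ and write ${\cal E}[f]=\int hf$. Rescaled to unit mean square radius, as in (\ref{constraints}), $f_\mu$ has the invariant $\kappa_\mu={\cal E}[f_\mu]{\cal K}[f_\mu]$. A spherical Gaussian of variance $\sigma^2$ has mean inverse square radius $\sigma^{-2}$. Pair separations in the rescaled Maxwellian have $\sigma^2=2/3$, so $\kappa_0=3/2$. For $\mu>0$, comparison in (\ref{free}) with the Maxwellian of equal energy gives $\kappa_\mu<3/2$.

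At the other end of the range we meet the density
\begin{equation}
\rho_*({\bf X})=\pi^{-2}(2-{\bf X}^2)_+^{1/2},
\label{semi}
\end{equation}
which has unit mean square radius. It is known as a self-similar profile in nonlocal diffusion \cite{BIK}, and we need its potential $\varphi_*$. Integrating over angles at radius $R$ gives $R\varphi_*=-2\pi\int y\rho_*(|y|)\log|R-y|\,dy$, taken over the whole line. The Hilbert transform of the semicircle then gives
\[
(R\varphi_*)'=2-2R^2+2R(R^2-2)_+^{1/2}.
\]
Therefore
\begin{equation}
\varphi_*\ge2-\tfrac23{\bf X}^2,\quad\hbox{with equality for }{\bf X}^2\le2,\qquad W[\rho_*]=4/3.
\label{phistar}
\end{equation}
Expanding $W$ about $\rho_*$ shows that $4/3$ is its least value at unit mean square radius. Thus $\kappa_\mu\ge4/3$.

The mono-energetic distribution $f_*$, uniform on the sphere ${\bf Q}^2+{\bf P}^2=2$, has $\rho_\theta=\rho_*$ for every $\theta$. So ${\cal K}[f_*]=4/3$. Convolving $f_*$ with a narrow Gaussian cannot increase the convex functional ${\cal K}$, and gives a bounded density with ${\cal EK}\le4/3+\delta$. Dilate this until ${\cal E}=\mu{\cal K}/2$ and use it as a trial function in (\ref{free}). Since $\int f\log f\ge-\delta{\cal E}[f]-C_\delta$ for every $f$, we find for large $\mu$
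\begin{equation}
[2\mu(1-\delta)\kappa_\mu]^{1/2}-C_\delta\le{\cal F}[f_\mu]\le[2\mu(4/3+\delta)]^{1/2}+C_\delta.
\end{equation}
As $\delta$ is arbitrary, $\kappa_\mu\to4/3$ when $\mu\to\infty$. By continuity {\it there is a pulsating equilibrium for each $\kappa$ in $4/3<\kappa\le3/2$, and only the one at $3/2$ is Maxwellian.}

\section{Blocking the Approach to the Pulsating Maxwellian}

We now return to individual solutions and the variables (\ref{reduce}). Let $f_M$ be a Maxwellian $M$, with any rotation, rescaled to unit mean square radius. The function $(\sum_a\sigma_a^2n_a^2)^{-1}$ is convex in the three variances $\sigma_a^2$. Averaging it over a standard Gaussian vector ${\bf n}$ shows that flattening at fixed trace can only raise ${\cal K}$, so ${\cal K}[f_M]\ge3/2$.

The observable $\Phi_{f_M}$ is bounded and continuous, and its Maxwellian mean is ${\cal K}[f_M]$. Combining (\ref{splitK}) with (\ref{main}), its mean over the actual particles obeys
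\begin{equation}
{\cal K}[f_M]-{1\over N}\sum\Phi_{f_M}({\bf X}_i,{\bf V}_i)\ge{1\over2}\Big[{3\over2}-(1+2\times10^7\eta)\kappa(0)\Big]-CN^{-1/3}
\label{barrier}
\end{equation}
at every instant of the interval in (\ref{main}). Thus {\it a large hot system that starts with $\kappa<3/2$ remains a definite distance from the pulsating Maxwellian throughout that interval.} The equilibria of section 3 with small $\mu$ show that such systems can be arbitrarily near the Maxwellian. There is no corresponding barrier above $3/2$, because one pair with a small angular momentum can hold any excess of $K$ without affecting the one-particle distribution.

Near $\kappa=4/3$ we can say what the system looks like. Let $\nu_\theta$ be the empirical distribution of ${\bf X}_i\cos\theta+{\bf V}_i\sin\theta$. Then $\nu_0$ is the distribution of the rescaled positions and $\nu_{\pi/2}$ that of the rescaled velocities. By (\ref{constraints}) each $\nu_\theta$ has mean square radius at most one. Put $\rho=\rho_*$ in (\ref{split}), use (\ref{phistar}) and average over $\theta$ to obtain
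\begin{equation}
\langle D(\nu_\theta,\rho_*)^2\rangle\le\kappa-4/3+5N^{-1/3}.
\end{equation}
The distance $D$ between two unit point masses is at most their separation. With (\ref{constraints}) this gives $D(\nu_\theta,\nu_{\theta'})\le|\theta-\theta'|$. Also $D\le\sqrt2<\pi$. If $D(\nu_\theta,\rho_*)=D_0$ at one angle, the average of its square is therefore at least $D_0^3/(3\pi)$. Hence for every $\theta$, at every instant of the interval in (\ref{main}),
\begin{equation}
D(\nu_\theta,\rho_*)^3\le3\pi\big[(1+2\times10^7\eta)\kappa(0)-4/3+5N^{-1/3}\big].
\label{frozen}
\end{equation}

Such states are easily prepared. Draw $N$ independent points $({\bf Q}_i,{\bf P}_i)$ from $f_*$ and subtract their mean. Start the particles at ${\bf x}_i=r_0{\bf Q}_i$ with ${\bf v}_i=\dot r_0{\bf Q}_i+{\cal L}_0{\bf P}_i/r_0$, where $r_0$ and $\dot r_0$ set any desired pulsation. Let $N\to\infty$ with $gN^7/{\cal L}_0^2\to0$. The law of large numbers for pair sums, which needs only a finite mean, gives ${\cal L}/{\cal L}_0\to1$ and $\kappa(0)\to4/3$ in probability. The right side of (\ref{frozen}) then tends to zero. So {\it the distributions of both ${\bf X}$ and ${\bf V}$ converge in probability to (\ref{semi}), uniformly over $\exp[c{\cal L}_0^2/(gN^7)]$ pulsations.} A histogram of one rescaled velocity component, of the kind plotted in \cite{LB}, follows
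\begin{equation}
{2\over3\pi}(2-V_x^2)_+^{3/2}
\end{equation}
in place of a Gaussian.

Rotation can be added by Lynden-Bell's device \cite{LB60} of reversing the velocities of all retrograde particles in $f_*$. This leaves every $\rho_\theta$ unchanged, so $\kappa(0)$ still tends to $4/3$. The rotating cluster therefore stays spherical for the whole interval, although the Maxwellian with its angular momentum is flattened.

\section{Motions that Never Relax}

The estimate (\ref{main}) leaves open what happens in infinite time. We now show that {\it for every $N\ge3$, and above any given ${\cal L}$, a set of states of positive measure has quasi-periodic reduced motion.} We add the particles one at a time, much as Khanin did for point vortices \cite{Khanin}. The notation is local to this section.

Choose the unit of length so that $g=1$. The reduced motion in $s$-time is generated by $\Lambda_N=N{\cal L}=(p^2+2U(q))^{1/2}$. Here $q$ lies on the unit sphere of centred configurations and $p=\Lambda_N\,dq/ds$. The states with ${\bf J}$ along the positive $z$ axis form an invariant symplectic manifold ${\cal Y}_N$ with $3N-5$ degrees of freedom.

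We prove by induction that ${\cal Y}_N$ contains a torus $A=0$, with analytic canonical coordinates $(A,\theta)$ about it, that has the following properties.
\begin{enumerate}
\item[(a)] $\Lambda_N=\ell+\varpi\cdot A+O(A^2)$, and the $\theta$-mean of the quadratic part is non-degenerate.
\item[(b)] The vector $(\varpi,1)$ is Diophantine.
\item[(c)] The mean $\zeta$ of $\sum q_{iz}^2$ over the torus is less than $1/3$.
\end{enumerate}
For $N=2$ we have $\Lambda_2=(J^2+1)^{1/2}$ and $\zeta=0$, so almost any $J$ will do.

The angular momentum has a constant value $j$ on such a torus, since the orbits are dense in it. The torus is Lagrangian, so it is invariant under rotation about $z$. Its mean inertia tensor is therefore axisymmetric.

For $N+1$ particles let $u\sin\alpha$, with $|u|=1$, be the configuration of the first $N$ about their own centroid. The last particle lies at $c\,{\bf e}\cos\alpha$ from that centroid, where ${\bf e}$ is a unit vector and $c^2=(N+1)/N$. Let $L$ be the angular momentum belonging to ${\bf e}$. Expanding the new interactions in $\alpha$,
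\begin{equation}
\Lambda_{N+1}^2=p_\alpha^2+{\Lambda_N^2\over\sin^2\alpha}+{L^2+2N/c^2\over\cos^2\alpha}+{2\alpha^2\over c^4}\Big[4\sum({\bf u}_i\cdot{\bf e})^2-1\Big]+O(\alpha^3).
\label{hier}
\end{equation}

Jacobi's elimination of the nodes \cite{Deprit} describes ${\cal Y}_{N+1}$ by a point of ${\cal Y}_N$ and two canonical pairs $(L,\phi)$ and $(J,\psi)$. Here $\psi$ is the longitude of the common node and $\phi$ is the azimuth of ${\bf e}$ measured from it. These coordinates are canonical because tilting about the node, which is perpendicular to both angular momenta, adds nothing to $p\,dq$, while turning through $\psi$ adds $J\,d\psi$. The Hamiltonian does not contain $\psi$. Replacing $\psi$ by $\psi+\phi$, we use $G=L-J+j$ as the momentum of $\phi$. Put $\delta=J^{-1/2}$. On $A=0$ the triangle of angular momenta gives the mutual inclination $\iota$ by $\cos\iota=1-G/j+O(\delta^2)$.

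The first three terms of (\ref{hier}) form a P\"oschl--Teller oscillator. In its action and angle $(I,\beta)$ they equal $[\Lambda_N+(L^2+2N/c^2)^{1/2}+2I]^2$, and
\begin{equation}
\alpha^2=\delta^2\big[\Lambda_N+2I-2\sqrt{I(\Lambda_N+I)}\cos\beta+O(\delta^2)\big].
\end{equation}
The oscillator has $\Lambda_N$ and $L$ as parameters. The change of variables therefore also shifts the inner point along the flow of $\Lambda_N$, which does not alter means over the torus, and shifts $\phi$ by $O(\delta^2)$. Taking the square root of (\ref{hier}),
\begin{equation}
\Lambda_{N+1}=J-j+{N\over c^2J}+\Lambda_N(A,\theta)+G+2I+{\delta^4\over c^4}P.
\label{pert}
\end{equation}
For $I>0$ and $0<G<j$, $P$ is analytic in all the variables and in $\delta$ near $A=0$, $\delta=0$.

The combination $\chi=\beta-2\phi$ is slow. Put $B=1-3\zeta>0$. The $\theta$-mean of the bracket in (\ref{hier}) is $1-2\zeta-2B\sin^2\iota\sin^2\phi$. At $A=0$, $\delta=0$ the mean of $P$ over $\theta$ and $\phi$ at fixed $\chi$ is then, apart from a constant,
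\begin{equation}
S=-(N+1)G+(\ell+2I)(1-2\zeta-B\sin^2\iota)-B\sin^2\iota\sqrt{I(\ell+I)}\cos\chi,
\end{equation}
with $\sin^2\iota=2G/j-G^2/j^2$.

Since $S$ conserves $G+2I$, it is integrable. Take $I$ and $G$ both near a small number $\sigma$. To leading order $\chi$ circulates under $S$ at the rate
\[
\Delta=2(1-2\zeta)+2(N+1)+4B\ell/j.
\]
A small term $a\cos\chi$ adds $-(\partial_I-2\partial_G)a^2/(4\Delta)$ to the energy at second order, and here $a^2=4B^2\ell G^2I/j^2$ to leading order. Expressed in its own actions, which we still call $I$ and $G$, $S$ thus has the quadratic part
\begin{equation}
-{4B\over j}\Big(1-{B\ell\over j\Delta}\Big)IG+{B\ell\over j^2}\Big(1-{B\over\Delta}\Big)G^2.
\end{equation}
There is no $I^2$ term, and the coefficient of $IG$ is not zero because $\Delta>4B\ell/j$. The higher terms are $O(\sigma^{5/2})$ on a complex neighbourhood of size proportional to $\sigma$, so they change the Hessian by $O(\sigma^{1/2})$. We fix $\sigma$ small enough that the Hessian of $S$ is invertible.

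Next we make (\ref{pert}) integrable up to any prescribed order $m$. By (b), Birkhoff's procedure brings $\Lambda_N$ to $h(A)+O(|A|^m)$ and leaves the torus pointwise fixed. By (a), $h''(0)$ is invertible. Expand the rest in powers of $A$ and $\delta$, counting each as first order. A term of order $l\ge4$ with zero mean over $\theta$ and $\phi$ is removed by inverting $\varpi\cdot\partial_\theta+\partial_\phi$ at fixed $\chi$. Condition (b) allows this with an arbitrarily small loss of analytic width. The new terms have order at least $l+1$ and keep the factor $\delta^4$. Throughout, $J$ acts as a parameter because $\psi$ is absent.

After finitely many steps the only angle left below order $m$ is $\chi$. We remove it by passing to action and angle as we did for $S$. For $|A|<\delta$, and in an angle strip of fixed width, the result is
\begin{equation}
\Lambda_{N+1}=J-j+{N\over c^2J}+h(A)+G+2I+{\delta^4\over c^4}\tilde S(A,I,G,\delta)+O(\delta^m),
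\label{final}
\end{equation}
where $\tilde S$ is analytic and equals $S$, up to a constant, at $A=0$, $\delta=0$.

Consider the Hessian of the integrable part, remembering that $\partial\delta/\partial J=-\delta^3/2$. Multiply its rows and columns by $1$ for $A$, by $\delta^{-2}$ for $I$ and $G$, and by $\delta^{-3}$ for $J$. As $\delta\to0$ it becomes block diagonal, with the invertible blocks $h''(0)$, $c^{-4}S''$ and $2N/c^2$. The inverse of the original Hessian is therefore $O(\delta^{-6})$. The third derivatives are bounded, so the frequencies fill a ball of radius proportional to $\delta^{12}$.

Let $d=3N-2$ be the number of frequencies. In a unit ball, the vectors $\varpi'$ that violate $|k\cdot\varpi'+k_0|\ge\gamma|k|^{-d-1}$ for some integers $k\ne0$ and $k_0$ have measure $O(\gamma)$. With $\gamma=\delta^{12d+1}$ our ball contains a vector that violates none of these inequalities.

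We now use Arnold's theorem in the form given in \cite{CK}, Theorem A and remark (iv). Let an integrable Hamiltonian be analytic on a complex action ball of radius $R$, with Hessian bounded by ${\sf K}$. At the centre let the inverse Hessian be bounded by ${\sf T}$, and let the frequency be Diophantine with constant $\gamma\le R/{\sf T}$. Then the torus survives any analytic perturbation smaller than $c_*\gamma^2{\sf K}^{-5}{\sf T}^{-4}$, with the same frequency and with property (a). The constant $c_*$ depends only on the dimension, the Diophantine exponent and the width of the angle strip.

Here $R$ is of order $\delta$, ${\sf K}=O(1)$ and ${\sf T}=O(\delta^{-6})$. The theorem therefore applies to (\ref{final}) with $m=24d+27$, for all large enough $J$. On the new torus $\alpha=O(\delta)$ and $e_z=O(\delta^2)$, so (c) holds as well. This completes the induction.

An analytic Diophantine torus with property (a) has a set of invariant tori of positive measure in each of its neighbourhoods; see for instance \cite{EFK}. Rotating ${\cal Y}_N$ and restoring the pulsation gives a set of positive measure in the whole phase space, as claimed. By Fubini's theorem the tori fill a positive fraction of the surface of fixed ${\cal L}$ and ${\bf J}$, for a set of these values of positive measure. That surface has dimension $6N-12$, while each orbit stays on a torus of the smaller dimension $3N-5$. The reduced system is not ergodic there.

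\section{Conclusions}

The pulsating Maxwellian is one member of a family of pulsating equilibria labelled by $\kappa$. In a hot enough system $\kappa$ is preserved for an exponentially long time, because the close encounters that could change it are prevented by its own conservation. These results use only the equations of motion, with no kinetic equation or ergodic assumption.

There is no conflict with the relaxation seen in \cite{LB}. In that simulation the repulsion supplied a visible part of the energy at each compression, which is far outside the range of (\ref{main}). Kinetic theorems \cite{CHJ,HJ} describe a limit in which $N$ is made infinite while collisions remain effective. Our results show that their conclusion cannot be carried over when the temperature is raised first.

The constants in (\ref{main}) are crude, and we do not claim that the condition ${\cal L}\gg g^{1/2}N^{7/2}$ is the weakest possible. We have proved that the equilibria (\ref{newf}) persist, but not that other states with the same $\kappa$ relax to them. The perpetual motions of section 5 rotate rapidly, with $J$ close to $N{\cal L}$, and we have not shown that slowly rotating ones exist for every $N$.

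\end{document}
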